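\documentclass[11pt]{amsart}

\usepackage{hyperref}
\usepackage{mathtools}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Dirac eigenvalue optimisation in higher genus]{Dirac eigenvalue optimisation in higher genus and translation surfaces}
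\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metrics that minimise a Dirac eigenvalue in a conformal class have been identified on the sphere and on some tori. We find such metrics in every genus. On a spin translation surface assembled from fixed pieces and long cylinders, the flat metric is the unique conformal minimiser for a range of eigenvalues whose size is proportional to the length of the surface. The minimal values are explicit and satisfy a quadratic stability estimate. In genus at least two these minimisers have conical singularities. It follows that Ammann's bound on the singularities of a minimiser is sharp in every genus, and that the strict Aubin-type inequality does not guarantee a smooth minimiser.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Dirac eigenvalues on surfaces}
Let $M$ be a compact Riemann surface of genus $\gamma$. Fix a spin structure $S$, that is, a holomorphic square root of the canonical bundle \cite{At}. Each conformal metric $g$ defines a Dirac operator $\D_g$ on the sections of $S\oplus\bar S$, and
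\begin{equation}\label{eq:conf}
\D_{f^2g}=f^{-1}\D_g,\qquad |\psi|^2_{f^2g}=f^{-1}|\psi|_g^2 .
\end{equation}
The kernel of $\D_g$ has complex dimension $2\dim H^0(M,S)$. The spectrum is symmetric about zero, and all eigenspaces have even complex dimension. As in \cite{KMP}, we list the positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$ with \emph{half} of their complex multiplicity. Set
\[
\bar\lambda_k(g)=\lambda_k(g)\area(M,g)^{1/2},\qquad
\Lambda_k(M,S)=\inf_g\bar\lambda_k(g),
\]
where $g$ runs over the smooth conformal metrics. These infima are positive \cite{Lo,Am03}.

Minimisers are sought in a larger class. Given a smooth conformal metric $g_0$, a \emph{generalised metric} is $g=f^2g_0$ with $f\in L^2(M)$ and $f>0$ almost everywhere. Its eigenspinors are the non-zero solutions $\psi\in H^{1/2}$ of $\D_{g_0}\psi=\lambda f\psi$. Multiplication by $f$ is compact from $H^{1/2}$ to $H^{-1/2}$, so the eigenvalues form a discrete set and have finite multiplicities. A generalised metric with $\bar\lambda_k(g)=\Lambda_k(M,S)$ is called a \emph{conformal minimiser} for $\lambda_k$.

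\subsection{Known conformal minimisers}
B\"ar \cite{B} proved that $\Lambda_1(\mathbb S^2)=2\sqrt\pi$, and Martynyuk \cite{Ma} recently showed that $\Lambda_k(\mathbb S^2)=2\sqrt{\pi k}$ for all $k$. Karpukhin, M\'etras and Polterovich \cite{KMP} related critical metrics to harmonic maps. Combining this with an energy gap from \cite{FLPP}, they proved that the flat metric minimises $\lambda_1$ on sufficiently long tori. In arbitrary genus one has the following existence theorem, which was extended to higher eigenvalues in \cite{Ma}.

\begin{theorem}[\cite{Am09}]\label{thm:Am}
If $\Lambda_1(M,S)<2\sqrt\pi$, then there is a conformal minimiser for $\lambda_1$. It is smooth apart from conical points of angles $2\pi(2m_j+1)$, where the $m_j$ are positive integers and $\sum m_j\le\gamma-1$.
\end{theorem}

To our knowledge, no conformal minimiser has been identified on a surface of genus $\gamma\ge2$. It was also unknown whether the singularities in Theorem~\ref{thm:Am} ever occur; the possibility is left open in \cite[Section 3]{Am09}. The aim of this paper is to address both questions.

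\subsection{Translation surfaces with long cylinders}
Our surfaces are assembled from the following pieces, which are special cases of the light-cone diagrams of \cite{GW}.

\begin{definition}
A \emph{core} is a twice punctured surface $X=\bar X\setminus\{p_-,p_+\}$, where $\bar X$ is a compact connected Riemann surface, together with a holomorphic differential $\omega$ on $X$ such that
\begin{enumerate}
\item $\omega$ has simple poles at $p_\pm$ with residues $\mp\frac1{2\pi}$;
\item all periods of $\omega$ are purely imaginary;
\item all zeroes of $\omega$ have even order.
\end{enumerate}
Let $2Z$ be the divisor of zeroes of $\omega$. The \emph{defect} of the core is
\[
r(X)=\dim H^0\bigl(\bar X,\mathcal O(Z-p_+-p_-)\bigr).
\]
\end{definition}

The function $x=\re\int\omega$ is single-valued on $X$. We fix the constant of integration and a number $L_X>0$ so that all zeroes of $\omega$ lie in $\{0<x<L_X\}$. Then $\{x\le0\}$ and $\{x\ge L_X\}$ are flat half-cylinders of circumference one.

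Take cores $X_1,\dots,X_n$, with repetitions allowed. Join the pieces $\{0\le x\le L_{X_j}\}$ in cyclic order by flat cylinders of circumference one and lengths $\ell_1,\dots,\ell_n$, using arbitrary translations for the gluing. We call the result a \emph{necklace}. It is a compact Riemann surface $M$ of genus $1+\sum\operatorname{genus}(\bar X_j)$, carrying a holomorphic differential $\omega$ and the flat conical metric $g_*=|\omega|^2$. Put
\[
b=\area(M,g_*)=\sum_j(L_{X_j}+\ell_j),\qquad \ell=\min_j\ell_j,\qquad r=\sum_j r(X_j).
\]
There is a map $x\colon M\to\RR/b\ZZ$ with $dx=\re\omega$.

Since the zeroes of $\omega$ are even, $M$ has a spin structure $S_0$ with a holomorphic section $s$ such that $s\otimes s=\omega$. Twisting $S_0$ by the pull-back under $x$ of the non-trivial real line bundle on the circle gives a second spin structure $S_1$. For $\eps\in\{0,1\}$ define
\begin{equation}\label{eq:nu}
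\nu=\tfrac12\bigl(r+1-\eps-\dim H^0(M,S_\eps)\bigr).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite set $\X$ of cores there are $\ell_0,b_0>0$ with the following property. Let $M$ be a necklace with cores from $\X$ and $\ell\ge\ell_0$. If $r>0$, assume in addition that $b\le e^{\ell}$. Then $\nu$ is a non-negative integer, and for all $1\le k\le b/b_0$,
\begin{equation}\label{eq:value}
\Lambda_{k+\nu}(M,S_\eps)=\bar\lambda_{k+\nu}(g_*)=\frac{2\pi(k-\eps/2)}{\sqrt b}.
\end{equation}
Moreover, let $a=2\pi(k-\eps/2)/b$. Every generalised metric $g=q^2g_*$ with $\lambda_{k+\nu}(g)\le1$ satisfies
\begin{equation}\label{eq:stab}
\area(M,g)\ge\Lambda_{k+\nu}(M,S_\eps)^2+\frac12\int_M(q-a)^2\,dv_{g_*}.
\end{equation}
In particular, up to scaling, $g_*$ is the unique conformal minimiser for $\lambda_{k+\nu}$.
\end{theorem}

Since $\dim H^0(M,S_\eps)\ge1-\eps$, the shift $\nu$ vanishes whenever $r\le1$. If $r=0$, then $\dim H^0(M,S_\eps)=1-\eps$, so the Dirac operator of $S_1$ is invertible. Note that $\ell_0$ and $b_0$ do not depend on the number of cores.

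\begin{remark}
The range of $k$ has the optimal order. Inserting $k$ spherical bubbles gives $\Lambda_k^2\le4\pi k$, see \cite{Ma}. Hence, for $\nu=0$, formula \eqref{eq:value} fails as soon as $b<\pi(k-\eps/2)^2/k$.
\end{remark}

Theorem~\ref{thm:main} applies along the Teichm\"uller ray of every one-cylinder translation surface with even zeroes. Every connected component of every stratum of Abelian differentials contains one-cylinder surfaces \cite{KZ}.

\begin{corollary}\label{cor:ray}
Let $(M,\omega)$ be a translation surface whose zeroes are even and whose regular vertical leaves form a single cylinder. Let $(M_t,\omega_t)$ be obtained by multiplying horizontal lengths by $t$. For every $k$ and all sufficiently large $t$, the metric $|\omega_t|^2$ is, up to scaling, the unique conformal minimiser for $\lambda_{k+\nu}$ on $(M_t,S_\eps)$. Here $\nu$ is given by \eqref{eq:nu} and is bounded independently of $t$.
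\end{corollary}

\subsection{Conical singularities}
We construct cores of defect zero with a single zero of any prescribed even order. As a result, all the extreme configurations of singularities allowed by Theorem~\ref{thm:Am} occur.

\begin{theorem}\label{thm:cone}
Let $\gamma\ge2$, let $m_1,\dots,m_n$ be positive integers with sum $\gamma-1$, and let $k_0\ge1$. There is a Riemann surface $M$ of genus $\gamma$, with a spin structure $S$ that has no harmonic spinors, such that $\Lambda_{k_0}(M,S)<2\sqrt\pi$ and the following holds for every $k\le k_0$. The conformal minimiser for $\lambda_k$ is unique up to scaling, and it is flat with exactly $n$ conical points, of angles $2\pi(2m_j+1)$. In particular, no smooth metric attains $\Lambda_k(M,S)$.
\end{theorem}

This is in contrast with the Yamabe problem, where the strict Aubin inequality produces a smooth minimiser.

\subsection{A counting inequality}
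Let $N(g)$ be the number of indices $k$ with $\lambda_k(g)\le1$. The lower bound in Theorem~\ref{thm:main} comes from the next estimate.

\begin{theorem}\label{thm:count}
For every finite set $\X$ of cores there are $\ell_0,a_0,C_0>0$ with the following property. On a necklace with cores from $\X$ and $\ell\ge\ell_0$, every generalised metric $g=q^2g_*$ satisfies, for all $a\in[0,a_0]$,
\begin{equation}\label{eq:count}
N(g)\le\nu+\frac\eps2+\frac1{2\pi}\int_Mq\,dv_{g_*}+C_0\int_M(q-a)^2\,dv_{g_*}.
\end{equation}
\end{theorem}

The linear term is the exact Weyl term of a Dirac operator on a circle. The last term bounds both its coupling to the remaining modes and the number of eigenvalues created by concentration of the metric. There is no additional constant term, and this is why we obtain exact values. The proof uses neither Theorem~\ref{thm:Am} nor harmonic maps.

Several of the ingredients have precedents. Splitting spinors into fibrewise constant and oscillating parts is standard for collapsing circle bundles \cite{AB}. Ground states of nonlinear Schr\"odinger equations on thin products are known to be constant in the short direction \cite{TTV}. For harmonic spinors and spinor Laplacians in relation to flat conical metrics, see \cite{AWW,KK}. In our situation $x$ is not a fibration, and the estimates have to hold across its singular fibres.

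Let us also state what is not proved here. We do not determine $\Lambda_k$ in all conformal classes: for $\gamma\ge2$, necklaces are special among spin surfaces with a long cylinder, because of the condition on the periods. The constants $\ell_0$ and $b_0$ are not explicit. In particular, on tori our result does not improve the range of $b$ obtained for $k=1$ in \cite{KMP}.

\subsection{Plan of the paper}
In Section~\ref{sec:necklace} we show that averaging over the level sets of $x$ reduces the Dirac operator, and we estimate the complementary part uniformly. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}. In Section~\ref{sec:min} we prove the matching upper bound, deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:ray}, and construct the cores needed for Theorem~\ref{thm:cone}.

\section{The Dirac operator on a necklace}\label{sec:necklace}

\subsection{The flat metric and a smooth metric}
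From now on, $C$ denotes positive constants depending only on $\X$. The symbols $\D$, $|\cdot|$, $\la\cdot,\cdot\ra$ and $dv$ refer to $g_*$. Away from the zeroes of $\omega$ we use flat coordinates $z=x+iy$ with $dz=\omega$. We identify a spinor $\psi=(us,v\bar s)$ with the $\CC^2$-valued function $(u,v)$, which is multiplied by $(-1)^\eps$ when $x$ increases by $b$. Then
\[
\D(u,v)=(2\partial_zv,\,-2\partial_{\bar z}u).
\]
By Stokes' theorem, every level set of $x$ has total length one with respect to $dy$. Also, $dv=dx\,dy$.

On each core in $\X$ fix a smooth conformal metric $g_0\ge g_*$ that equals $g_*$ outside a compact subset of $\{0<x<L_X\}$. This defines a smooth metric $g_0$ on every necklace, with uniformly bounded geometry. Write
\[
g_*=\rho^2g_0,\qquad 0\le\rho\le1,\qquad \D_0=\D_{g_0}.
\]
Near a zero of $\omega$ of order $2m$ there is a holomorphic coordinate $w$ with $z=w^{2m+1}$. There $\rho$ is comparable to $|z|^{2m/(2m+1)}$. The exponent is less than one, so
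\begin{equation}\label{eq:rho}
\int_{\{x=t\}}\rho^{-1}\,dy\le C\qquad\text{for all }t.
\end{equation}

Let $H^\sigma$ be the Sobolev space of spinors with the norm $\|\psi\|_\sigma=\|(1+\D_0^2)^{\sigma/2}\psi\|_{L^2(g_0)}$. By \eqref{eq:conf},
\begin{equation}\label{eq:norms}
\|\psi\|_0^2=\int_M\rho^{-1}|\psi|^2dv\ge\int_M|\psi|^2dv,
\qquad
\|\D_0\psi\|_0^2=\int_M\rho\,|\D\psi|^2dv .
\end{equation}
The $L^4$ norm is conformally invariant, hence $H^{1/2}\subset L^4(dv)$. The Hermitian form
\[
B(\psi,\phi)=\int_M\la\D\psi,\phi\ra\,dv=\int_M\la\D_0\psi,\phi\ra_{g_0}\,dv_{g_0}
\]
extends continuously to $H^{1/2}$. The generalised metrics are those of the form $q^2g_*$ with $q\in L^2(dv)$ and $q>0$ almost everywhere. Their eigenvalue equation reads
\begin{equation}\label{eq:eig}
B(\psi,\phi)=\lambda\int_Mq\la\psi,\phi\ra\,dv\qquad\text{for all }\phi\in H^{1/2}.
\end{equation}

\subsection{Averaging over level sets}
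Call a spinor \emph{longitudinal} if it has the form $\xi(x)$, where $\xi\colon\RR\to\CC^2$ and $\xi(x+b)=(-1)^\eps\xi(x)$. Integrals with respect to $dx$ are taken over $[0,b]$. If $\xi$ is smooth, then $(\xi_1(x)s,\xi_2(x)\bar s)$ is a smooth spinor on all of $M$, including the zeroes of $\omega$. Furthermore,
\begin{equation}\label{eq:J}
\D\xi=J\xi',\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
For a function or a spinor $\psi$, put
\[
(P\psi)(t)=\int_{\{x=t\}}\psi\,dy .
\]
Thus $P$ is a projection onto the longitudinal spinors, and it is orthogonal in $L^2(dv)$. We call $\psi$ \emph{transverse} if $P\psi=0$.

\begin{lemma}\label{lem:P}
For $\psi\in H^1$ one has $P\psi\in H^1$, $\D P\psi=P\D\psi$ and $\|\D_0P\psi\|_0\le C\|\D_0\psi\|_0$. The norm of $P$ on $H^{1/2}$ is at most $C$, and $B(P\psi,\phi)=B(\psi,P\phi)$ for all $\psi,\phi\in H^{1/2}$.
\end{lemma}

\begin{proof}
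For smooth longitudinal $\xi$, the symmetry of $B$ and \eqref{eq:J} give
\[
\int\la P\D\psi,\xi\ra\,dx=B(\psi,\xi)=\int\la P\psi,J\xi'\ra\,dx .
\]
So $J(P\psi)'=P\D\psi$ in the sense of distributions. By the Cauchy--Schwarz inequality and \eqref{eq:rho},
\[
|P\psi(t)|^2\le\int_{\{x=t\}}\rho^{-1}|\psi|^2dy,\qquad
|P\D\psi(t)|^2\le C\int_{\{x=t\}}\rho\,|\D\psi|^2dy .
\]
On the other hand, \eqref{eq:rho} and \eqref{eq:norms} show that longitudinal spinors satisfy
\[
\|\xi\|_0^2\le C\int|\xi|^2dx,\qquad \|\D_0\xi\|_0^2\le\int|\xi'|^2dx .
\]
The second bound extends by density from smooth $\xi$ to those with $\xi'\in L^2$. Hence $\|P\psi\|_0\le C\|\psi\|_0$ and $\|\D_0P\psi\|_0\le C\|\D_0\psi\|_0$. Interpolation gives the bound on $H^{1/2}$. The last identity holds on $H^1$ because $P$ commutes with $\D$ and is symmetric in $L^2(dv)$. It extends to $H^{1/2}$ by continuity.
\end{proof}

\subsection{Transverse spinors}
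The same notation makes sense on a single core $X$. Let $\mathcal N_X$ be the space of harmonic spinors in $L^2(X,g_0)$. A harmonic spinor has the form $(us,\bar v\bar s)$, where $u$ and $v$ are meromorphic on $X$ with poles bounded by $Z$. It is square integrable exactly when $u$ and $v$ extend holomorphically to $p_\pm$ and vanish there. Therefore
\[
\dim\mathcal N_X=2r(X),
\]
and the elements of $\mathcal N_X$ are $O(e^{-2\pi|x|})$ on the ends. They are transverse: $P\psi$ is constant by the computation in Lemma~\ref{lem:P}, and it decays.

\begin{lemma}\label{lem:gap}
If $\ell_0$ is large enough and $\ell\ge\ell_0$, then
\begin{equation}\label{eq:gap}
\|\eta\|_0\le C\|\D_0\eta\|_0
\end{equation}
on a subspace of codimension at most $2r$ in the space of transverse $\eta\in H^1$.
\end{lemma}

\begin{proof}
We first prove \eqref{eq:gap} on a core $X$, for compactly supported transverse $\eta\in H^1$ orthogonal to $\mathcal N_X$. If $\eta$ is supported in the ends, then it has mean zero on each circle, and
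\begin{equation}\label{eq:end}
\int|\D\eta|^2dv=\int\bigl(|\partial_x\eta|^2+|\partial_y\eta|^2\bigr)dv\ge4\pi^2\int|\eta|^2dv .
\end{equation}
Suppose that there is a sequence of spinors of the above type with $\|\eta_i\|_0=1$ and $\|\D_0\eta_i\|_0\to0$. Any weak limit belongs to $\mathcal N_X$ and is orthogonal to it, so it is zero. By elliptic estimates and Rellich's theorem, $\eta_i\to0$ in $L^2$ on compact sets. Let $\chi(x)$ be a smooth function vanishing on $[0,L_X]$ and equal to one outside $[-1,L_X+1]$. Applying \eqref{eq:end} to $\chi\eta_i$ shows that $\|\chi\eta_i\|_0\to0$. This contradicts $\|\eta_i\|_0=1$.

Now consider a necklace. We may assume that $n\ge2$: otherwise, regard a segment in the middle of the cylinder as part of a core of genus zero, which has defect zero. Choose smooth functions $\chi_j(x)$ such that
\[
\sum\chi_j^2=1,\qquad \sum|\chi_j'|^2\le C\ell_0^{-2},
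\]
where $\chi_j$ equals one on the $j$-th piece and is supported in its union with the two adjacent cylinders. If $\eta$ is transverse, then $\chi_j\eta$ is a compactly supported transverse spinor on $X_j$. Impose the $2r$ linear conditions $\chi_j\eta\perp\mathcal N_{X_j}$. Since $\sum\chi_j\chi_j'=0$, we obtain
\[
\|\eta\|_0^2=\sum_j\|\chi_j\eta\|_0^2\le C\sum_j\|\D_0(\chi_j\eta)\|_0^2\le C\|\D_0\eta\|_0^2+C\ell_0^{-2}\|\eta\|_0^2 .
\]
For large $\ell_0$ the last term can be absorbed into the left-hand side.
\end{proof}

Assume from now on that $\ell\ge\ell_0$. Let $\T$ be the Hilbert space of transverse spinors in $H^{1/2}$. Define a bounded self-adjoint operator $A$ on $\T$ by $B(\eta,\phi)=(A\eta,\phi)_{1/2}$. By Lemma~\ref{lem:P},
\[
B(\eta,\phi)=B(\eta,(1-P)\phi)\qquad\text{for }\eta\in\T,\ \phi\in H^{1/2}.
\]
Consequently,
\begin{equation}\label{eq:DA}
\|\D_0\eta\|_{-1/2}\le C\|A\eta\|_{1/2},
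\end{equation}
and $\ker A$ is the space of transverse harmonic spinors.

\begin{proposition}\label{prop:A}
One has $\nu\ge0$. There are a constant $K$, depending only on $\X$, and a subspace $\T'\subset\T$ of codimension at most $2\nu$ such that
\begin{equation}\label{eq:A}
B(\eta,\eta)\le K\|A\eta\|_{1/2}^2\qquad\text{for all }\eta\in\T'.
\end{equation}
\end{proposition}

\begin{proof}
Given $\eta\in\T$, write $\eta=\eta_1+\eta_2$, where $\eta_1$ is the spectral projection of $\eta$ for $\D_0$ onto $[-1,1]$. Then $\eta=(1-P)\eta_1+(1-P)\eta_2$, and Lemma~\ref{lem:P} gives
\[
\|(1-P)\eta_2\|_{1/2}\le C\|\eta_2\|_{1/2}\le C\|\D_0\eta\|_{-1/2}.
\]
Require $(1-P)\eta_1$ to lie in the subspace from Lemma~\ref{lem:gap}. This amounts to at most $2r$ linear conditions on $\eta$, and under them
\[
\|(1-P)\eta_1\|_1\le C\|\D_0(1-P)\eta_1\|_0\le C\|\D_0\eta_1\|_0\le C\|\D_0\eta\|_{-1/2}.
\]
In view of \eqref{eq:DA}, there is $K$ such that $\|\eta\|_{1/2}\le K\|A\eta\|_{1/2}$ on a subspace of $\T$ of codimension at most $2r$. So the spectral subspace of $A$ for the interval $(-1/K,1/K)$ has dimension at most $2r$.

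The projection $P$ maps the harmonic spinors onto the constant longitudinal ones, which form a space of dimension $2(1-\eps)$. Hence
\[
\dim\ker A=2\dim H^0(M,S_\eps)-2(1-\eps)=2r-4\nu,
\]
and therefore $\nu\ge0$. The map $(u,v)\mapsto(u,-v)$ is unitary on $\T$ and anticommutes with $A$. It follows that $A$ has at most $2\nu$ eigenvalues in $(0,1/K)$, counted with complex multiplicity. Let $\T'$ be the orthogonal complement of the corresponding eigenvectors. Every point $\mu$ of the spectrum of $A|_{\T'}$ satisfies $\mu\le K\mu^2$, which proves \eqref{eq:A}.
\end{proof}

\subsection{A Cwikel-type estimate}
We use the following result \cite{Cw,Da}. If $0\le V\in L^2(\RR^2)$, then $(-\Delta)^{1/2}-V$ has at most $c\int V^2$ negative eigenvalues, where $c$ is an absolute constant.

\begin{lemma}\label{lem:Cw}
Let $0\le V\in L^2(dv)$. Then $\int_MV|\psi|^2dv\le\|\psi\|_{1/2}^2$ on a subspace of $H^{1/2}$ of codimension at most $C\int_MV^2dv$.
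\end{lemma}

\begin{proof}
By \eqref{eq:conf},
\[
\int V|\psi|^2dv=\int V\rho\,|\psi|^2_{g_0}dv_{g_0},\qquad \int(V\rho)^2dv_{g_0}=\int V^2dv .
\]
Cover $M$ by coordinate discs $U_i$ of bounded overlap, with uniform bounds for $g_0$ and for the trivialisations of the spinor bundle. Choose subordinate functions $\theta_i$ with $\sum\theta_i^2=1$ and uniformly bounded derivatives. The inequality
\[
\sum_i\|\theta_i\psi\|^2_{H^\sigma(\RR^2)}\le C\|\psi\|_\sigma^2
\]
holds for $\sigma=0$, and for $\sigma=1$ by the Lichnerowicz formula. By interpolation it holds for $\sigma=1/2$. Apply the Euclidean result to the two components of each $\theta_i\psi$, with a suitable constant multiple of $V\rho\,\mathbf 1_{U_i}$ as the potential. This imposes at most $C\int_{U_i}V^2dv$ conditions for each $i$. Summing over $i$ completes the proof.
\end{proof}

\section{The counting inequality}\label{sec:count}

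The idea is to test an eigenspinor against the sum of an arbitrary longitudinal spinor and a well-chosen transverse one. This leads to a problem on the circle with a slightly increased weight.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Set $a_0=1/(4K)$ and fix $a\in[0,a_0]$. Let $E$ be the span of the solutions of \eqref{eq:eig} with $0<\lambda\le1$, so that $\dim E=2N(g)$.

\smallskip
\emph{Step 1: a variational inequality.}
Write $\psi\in E$ as a sum $\sum\psi_j$ of eigenspinors with distinct eigenvalues $\mu_j\in(0,1]$. They are orthogonal in $L^2(q\,dv)$. The spinor $F=q\sum\mu_j\psi_j$ belongs to $L^{4/3}(dv)$ and satisfies $B(\psi,\phi)=\int\la F,\phi\ra\,dv$ for all $\phi\in H^{1/2}$. Moreover,
\[
\int\frac{|F|^2}{q}\,dv=\sum_j\mu_j^2\int q|\psi_j|^2dv\le\sum_j\mu_j\int q|\psi_j|^2dv=B(\psi,\psi).
\]
In particular, $F=0$ only if $\psi=0$. Completing the square, we get
\begin{equation}\label{eq:var}
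2\re\int\la F,\phi\ra\,dv-\int q|\phi|^2dv\le B(\psi,\psi)\qquad\text{for all }\phi\in L^4(dv).
\end{equation}

\smallskip
\emph{Step 2: the choice of the test spinor.}
Put
\[
\xi=P\psi,\qquad \eta=\psi-\xi,\qquad \tau=KA\eta .
\]
All three depend linearly on $\psi$. Testing against smooth longitudinal spinors gives $J\xi'=PF$, so $\xi$ is absolutely continuous. By Lemma~\ref{lem:P},
\[
B(\psi,\psi)=\int\la J\xi',\xi\ra\,dx+B(\eta,\eta),\qquad
\int\la F,\tau\ra\,dv=B(\eta,\tau)=\frac{\|\tau\|_{1/2}^2}{K}.
\]
Let $E'\subset E$ consist of those $\psi$ for which $\eta\in\T'$ and $\tau$ lies in the subspace given by Lemma~\ref{lem:Cw} for $V=4K|q-a|$. Then
\begin{equation}\label{eq:codim}
\dim E-\dim E'\le2\nu+C\int(q-a)^2dv .
\end{equation}
For $\psi\in E'$ we have
\[
B(\eta,\eta)\le\frac{\|\tau\|_{1/2}^2}{K},\qquad
\int|q-a|\,|\tau|^2dv\le\frac{\|\tau\|_{1/2}^2}{4K}.
\]

Let $\zeta$ be a bounded measurable longitudinal spinor. Since $\tau$ is transverse, $\int\la\zeta,\tau\ra\,dv=0$. Therefore,
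\begin{align*}
\int q|\zeta+\tau|^2dv
&=\int q|\zeta|^2dv+2\re\int(q-a)\la\zeta,\tau\ra\,dv+\int q|\tau|^2dv\\
&\le\int\bigl(q+4K(q-a)^2\bigr)|\zeta|^2dv\\
&\qquad+\Bigl(\frac1{4K}+a\Bigr)\int|\tau|^2dv+\int|q-a|\,|\tau|^2dv\\
&\le\int\tilde q\,|\zeta|^2dx+\frac{3\|\tau\|_{1/2}^2}{4K},
\end{align*}
where
\[
\tilde q=P\bigl(q+4K(q-a)^2\bigr).
\]
In the last line we used \eqref{eq:norms}. The function $\tilde q$ is integrable on the circle and positive almost everywhere. Substituting $\phi=\zeta+\tau$ into \eqref{eq:var} yields
\[
2\re\int\la J\xi',\zeta\ra\,dx-\int\tilde q\,|\zeta|^2dx+\frac{\|\tau\|_{1/2}^2}{4K}\le\int\la J\xi',\xi\ra\,dx .
\]
Taking for $\zeta$ the truncations of $J\xi'/\tilde q$ and passing to the limit, we arrive at
\begin{equation}\label{eq:1D}
\int\frac{|\xi'|^2}{\tilde q}\,dx+\frac{\|\tau\|_{1/2}^2}{4K}\le\int\la J\xi',\xi\ra\,dx
\qquad\text{for all }\psi\in E'.
\end{equation}

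\smallskip
\emph{Step 3: the problem on the circle.}
Let $t(x)=\int_0^x\tilde q$ and $T=t(b)$. The longitudinal solutions of $J\xi'=\mu\tilde q\,\xi$ are
\[
e^{-\mu t(x)J}\xi_0,\qquad \xi_0\in\CC^2,\quad \mu\in\frac{2\pi}{T}\Bigl(\ZZ-\frac\eps2\Bigr).
\]
In the variable $t$ this is a Fourier system, so these two-dimensional spaces give an orthogonal decomposition of $L^2(\tilde q\,dx)$. Expand $\xi=\sum_\mu\xi_\mu$. Integration by parts shows that $J\xi'/\tilde q=\sum_\mu\mu\,\xi_\mu$, and \eqref{eq:1D} becomes
\[
\sum_\mu\mu(\mu-1)\int\tilde q\,|\xi_\mu|^2dx+\frac{\|\tau\|_{1/2}^2}{4K}\le0 .
\]

Suppose that $\xi_\mu=0$ for all $\mu\in(0,1]$. Then all the terms are non-negative, so $\tau=0$ and $\xi$ is constant. This means that both $\eta$ and $\xi$ are harmonic. Hence $F=0$, and so $\psi=0$. We have shown that the map $\psi\mapsto(\xi_\mu)_{0<\mu\le1}$ is injective on $E'$. Consequently,
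\[
\dim E'\le2\Bigl(\frac{T}{2\pi}+\frac\eps2\Bigr),\qquad\text{where}\quad
T=\int q\,dv+4K\int(q-a)^2dv .
\]
Together with \eqref{eq:codim}, this proves \eqref{eq:count}.
\end{proof}

\section{Conformal minimisers}\label{sec:min}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Suppose that $\ell_0$ is large enough, that $\ell\ge\ell_0$, and that $b\le e^\ell$ if $r>0$. Let $k\ge1$ and $a=2\pi(k-\eps/2)/b$. If $g=q^2g_*$, where $q\ge1$ and $q\rho$ is bounded, then $N(a^2g)\ge k+\nu$.
\end{lemma}

\begin{proof}
Put $f=q\rho$. The operators $\D_0\pm if\colon H^1\to H^0$ are injective and Fredholm of index zero, hence invertible. It follows that $\D_g=f^{-1}\D_0$, with domain $\{\psi\in H^1: f^{-1/2}\D_0\psi\in H^0\}$, is self-adjoint in $L^2(q\,dv)$ and has compact resolvent. So the min-max principle applies to $\D_g^2$.

Let $V_0$ be the span of the spinors $e^{-\mu xJ}\xi_0$ with $\mu\in\frac{2\pi}{b}(\ZZ-\frac\eps2)$ and $|\mu|\le a$. Its dimension is $4k+2(1-\eps)$, and
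\begin{equation}\label{eq:test}
\int|\D\psi|^2dv\le a^2\int|\psi|^2dv
\end{equation}
for all $\psi\in V_0$.

Next, multiply the elements of each $\mathcal N_{X_j}$ by a cut-off function of $x$ that decreases from one to zero between the distances $\ell/2-1$ and $\ell/2$ from the $j$-th piece. Different cores give disjoint supports in $M$, and we obtain a space $V_1$ of transverse spinors of dimension $2r$. By the exponential decay,
\[
\|\D\psi\|_{L^2(dv)}\le Ce^{-\pi\ell}\|\psi\|_{L^2(dv)}\qquad\text{on }V_1 .
\]
If $r>0$ and $\ell_0$ is large, then $Ce^{-\pi\ell}\le e^{-\ell}\le1/b<a$. Thus \eqref{eq:test} holds on $V_1$. It also holds on $V_0\oplus V_1$, because $\D$ preserves the orthogonal splitting into longitudinal and transverse spinors.

Since $q\ge1$, on $V_0\oplus V_1$ we have
\[
\int|\D_g\psi|^2\,q\,dv=\int\frac{|\D\psi|^2}{q}\,dv\le a^2\int|\psi|^2\,q\,dv .
\]
Hence $\D_g$ has at least $4k+2(1-\eps)+2r$ eigenvalues in $[-a,a]$, counted with complex multiplicity. By \eqref{eq:nu}, at least $4(k+\nu)$ of them are non-zero. Half of these are positive, so $2N(a^2g)\ge2(k+\nu)$.
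\end{proof}

\subsection{Minimality of the flat metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $b_0=\max\{2\pi/a_0,\,16\pi^2C_0\}$. Take $\ell_0\ge b_0$ so large that Theorem~\ref{thm:count} and Lemma~\ref{lem:upper} apply. The range $1\le k\le b/b_0$ is then non-empty. For $k$ in this range, the number $a=2\pi(k-\eps/2)/b$ satisfies
\[
a\le a_0,\qquad 4\pi C_0a\le\tfrac12 .
\]
Theorem~\ref{thm:count} with $q\equiv a$ and Lemma~\ref{lem:upper} with $q\equiv1$ show that $N(a^2g_*)=k+\nu$. So $\nu$ is an integer, and it is non-negative by Proposition~\ref{prop:A}. Furthermore, $\lambda_{k+\nu}(g_*)\le a$.

Let $g=q^2g_*$ satisfy $\lambda_{k+\nu}(g)\le1$. Then $N(g)\ge k+\nu$, and \eqref{eq:count} gives
\[
\int(q-a)\,dv\ge-2\pi C_0\int(q-a)^2dv .
\]
Therefore,
\begin{equation}\label{eq:final}
\begin{split}
\area(M,g)&=a^2b+2a\int(q-a)\,dv+\int(q-a)^2dv\\
&\ge a^2b+\frac12\int(q-a)^2dv .
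\end{split}
\end{equation}
By scaling, $\bar\lambda_{k+\nu}(g)\ge a\sqrt b$ for every generalised metric, and equality forces $q$ to be constant. Since $\lambda_{k+\nu}(g_*)\le a$, equality does hold for $g_*$.

It remains to check that the infimum over smooth metrics has the same value. The metrics $g_i=(\rho^2+1/i)g_0$ are smooth, satisfy $g_i\ge g_*$, and their areas tend to $b$. Lemma~\ref{lem:upper} gives $\lambda_{k+\nu}(g_i)\le a$. Hence $\Lambda_{k+\nu}(M,S_\eps)=a\sqrt b$. This is \eqref{eq:value}, and \eqref{eq:final} is \eqref{eq:stab}.
\end{proof}

\begin{remark}
The spinor $(\cos(ax)\,s,\ \sin(ax)\,\bar s)$ is an eigenspinor of $g_*$ of unit length, with eigenvalue $a$. The harmonic map associated with it in \cite{KMP} is
\[
\Psi=[\cos ax:\sin ax]\colon M\to\mathbb{CP}^1 .
\]
It takes values in a great circle, and the conical points of the minimiser are the zeroes of $d\Psi$.
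\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:ray}]
Rescale so that the cylinder has circumference one. Cut $M_t$ along a regular vertical leaf and extend both boundary circles to infinite half-cylinders. The result is connected, since the integral of $\operatorname{Im}\omega_t$ over the boundary of each component of the cut surface vanishes. It consists of two half-cylinders attached to the union of the singular leaves. It is therefore a core $X$, and it does not depend on $t$. For large $t$, the surface $M_t$ is a necklace with the single core $X$, and $b=L_X+\ell\to\infty$. In particular, eventually $b\le e^\ell$. Now apply Theorem~\ref{thm:main} with $\X=\{X\}$, and note that $\nu\le r(X)/2$.
\end{proof}

\subsection{Examples of cores}

\begin{lemma}\label{lem:ex}
For every $m\ge1$ there is a core $X_m$ of genus $m$ and defect zero whose differential has a single zero, of order $2m$.
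\end{lemma}

\begin{proof}
Put $d=2m+1$, and let $\bar X_m$ be the compact Riemann surface of the curve
\[
\beta^{d}=\alpha(\alpha-1).
\]
It is a cyclic cover of the $\alpha$-sphere of degree $d$, totally ramified over $0$, $1$ and $\infty$. Its genus is $m$. Denote the points over $0$, $1$, $\infty$ by $p_-$, $o$, $p_+$, respectively, and set
\[
\omega=\frac{1}{2\pi d}\,\frac{\mathrm d\alpha}{\alpha}.
\]
This differential has residues $\mp\frac1{2\pi}$ at $p_\pm$. Its real part is the differential of $\frac1{2\pi d}\log|\alpha|$, so its periods are imaginary. Its only zero is $o$, of order $2m$. Thus $X_m=\bar X_m\setminus\{p_\pm\}$ is a core with $Z=m\cdot o$.

Suppose that $r(X_m)>0$. The deck group acts on $H^0(\bar X_m,\mathcal O(Z-p_+-p_-))$, so this space contains a non-zero function $\beta^iR(\alpha)$ with $0\le i<d$ and $R$ rational. The function $R$ has no poles outside $\{0,1,\infty\}$, hence
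\[
\ord_0R+\ord_1R+\ord_\infty R\le0 .
\]
The conditions at $p_-$, $o$ and $p_+$ are
\[
i+d\ord_0R\ge1,\qquad i+d\ord_1R\ge-m,\qquad -2i+d\ord_\infty R\ge1 .
\]
If $i\le m$, they force the three orders to be at least $0$, $0$ and $1$. If $i>m$, they force them to be at least $0$, $-1$ and $2$. In both cases the sum is positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Form a necklace $M$ from the cores $X_{m_1},\dots,X_{m_n}$ of Lemma~\ref{lem:ex}, and take $S=S_1$. The genus of $M$ is $1+\sum m_j=\gamma$, and $r=0$. Choose the cylinders so long that $\ell\ge\ell_0$, $b\ge b_0k_0$ and $b>\pi k_0^2$. By \eqref{eq:nu} and the inequality $\nu\ge0$, we have $\nu=0$ and $H^0(M,S)=0$. Theorem~\ref{thm:main} now gives
\[
\Lambda_k(M,S)=\frac{\pi(2k-1)}{\sqrt b}<2\sqrt\pi\qquad\text{for all }k\le k_0,
\]
and $|\omega|^2$ is the unique minimiser up to scaling. At the zero of order $2m_j$ this metric has a conical point of angle $2\pi(2m_j+1)$, and it has no other singularities.
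\end{proof}

\begin{thebibliography}{FLPP}

\bibitem[Am03]{Am03} B. Ammann, \emph{A spin-conformal lower bound of the first positive Dirac eigenvalue}, Differential Geom. Appl. \textbf{18} (2003), 21--32.

\bibitem[Am09]{Am09} B. Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479. arXiv:math/0309061.

\bibitem[AB]{AB} B. Ammann and C. B\"ar, \emph{The Dirac operator on nilmanifolds and collapsing circle bundles}, Ann. Global Anal. Geom. \textbf{16} (1998), 221--253.

\bibitem[AWW]{AWW} B. Ammann, H. Weiss and F. Witt, \emph{The spinorial energy functional on surfaces}, Math. Z. \textbf{282} (2016), 177--202.

\bibitem[At]{At} M. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 47--62.

\bibitem[B]{B} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. \textbf{293} (1992), 39--46.

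\bibitem[Cw]{Cw} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. (2) \textbf{106} (1977), 93--100.

\bibitem[Da]{Da} I. Daubechies, \emph{An uncertainty principle for fermions with generalized kinetic energy}, Comm. Math. Phys. \textbf{90} (1983), 511--520.

\bibitem[FLPP]{FLPP} D. Ferus, K. Leschke, F. Pedit and U. Pinkall, \emph{Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori}, Invent. Math. \textbf{146} (2001), 507--593.

\bibitem[GW]{GW} S. Giddings and S. Wolpert, \emph{A triangulation of moduli space from light-cone string theory}, Comm. Math. Phys. \textbf{109} (1987), 177--190.

\bibitem[KMP]{KMP} M. Karpukhin, A. M\'etras and I. Polterovich, \emph{Dirac eigenvalue optimisation and harmonic maps to complex projective spaces}, Int. Math. Res. Not. (2024). arXiv:2308.07875.

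\bibitem[KK]{KK} A. Kokotov and D. Korikov, \emph{Laplacians in spinor bundles over translation surfaces: self-adjoint extensions and regularized determinants}, arXiv:2402.12529.

\bibitem[KZ]{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[Lo]{Lo} J. Lott, \emph{Eigenvalue bounds for the Dirac operator}, Pacific J. Math. \textbf{125} (1986), 117--126.

\bibitem[Ma]{Ma} P. Martynyuk, \emph{Conformally critical metrics and optimal bounds for Dirac eigenvalues on spin surfaces}, arXiv:2604.14840.

\bibitem[TTV]{TTV} S. Terracini, N. Tzvetkov and N. Visciglia, \emph{The nonlinear Schr\"odinger equation ground states on product spaces}, Anal. PDE \textbf{7} (2014), 73--96.

\end{thebibliography}

\end{document}
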